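\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Excited random walk has a sharp stretched exponential slowdown rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Excited random walk is a walk on $\Z^{d}$ which is pushed to the right the first time it leaves each vertex and is unbiased on all later departures. In the usual picture every vertex holds one cookie, and eating it transfers probability $\epsilon$ from the left step to the right step. The model is due to Benjamini and Wilson \cite{BW03}, who showed that it is transient for $d\geq2$ and that its first coordinate $E(n)_{1}$ grows linearly for $d\geq4$. Kozma proved linear growth for $d=3$ \cite{K03} and for $d=2$ \cite{K05}. The planar theorem comes with the estimate
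\begin{equation}
\PP(E(n)_{1}\leq cn)\leq Ce^{-c\log^{2}n}.\label{eq:kozma}
\end{equation}
See \cite{KZ13} for a survey, \cite{MPRV12} for a more general model, and \cite{P12} for slowdowns in one dimension.

The best improvement of (\ref{eq:kozma}) known to us comes from B\'erard and Ram\'irez \cite{BR07}. They proved that $E(n)_{1}/n$ converges to a constant $v>0$ for all $d\geq2$, by showing that the first regeneration time exceeds $n$ with probability at most $\exp(-n^{1/19+o(1)})$. They also bounded $\PP(E(n)_{1}\leq0)$ by $\exp(-n^{1/11+o(1)})$, and remarked that their estimates can be improved for $d\geq3$. Here we find the logarithmic asymptotics of these probabilities, including the constant, in every dimension $d\geq2$ and for every speed between $0$ and $v$. In the plane the result is
\[
\PP(E(n)_{1}\leq un)=\exp\bigg(-(1+o(1))\Big(\frac{3\pi^{2}\epsilon^{2}}{4}\Big(1-\frac{u}{v}\Big)\,n\log^{2}n\Big)^{1/3}\bigg),\qquad0\leq u<v.
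\]

Let us explain the formula informally for $u=0$. The cheapest way to make no progress is to stay in a rectangle of height $s$ and somewhat larger width. Staying between the top and the bottom costs $\pi^{2}n/4s^{2}$ in the exponent. In addition, a cookie at distance $j$ from the right wall pushes the walk towards that wall, and resisting it costs $2\epsilon/j$. Each cookie is eaten only once, so a row costs about $2\epsilon\log s$. Minimizing $\pi^{2}n/4s^{2}+2\epsilon s\log s$ gives the formula. For $u>0$ the walk spends a fraction $1-u/v$ of its time in such a trap and then moves normally.

The difficulty is to show that no other trap is cheaper. The planar arguments of \cite{BW03,K05,BR07} count tan points of a coupled simple random walk, which detects only about $n^{3/4}$ of the cookies eaten. We use instead the exponential martingales of Donsker and Varadhan \cite{DV75,DV79}. Given the trap, we construct a test function which collects both costs at once. The trap is random, however, and has about $n^{2/3}$ vertices, while we can afford a union bound over only about $\exp(n^{1/3})$ possibilities. The main step, lemma \ref{lem:container}, shows that a union of very few dyadic cubes fits between the often visited vertices and the range. Its proof is a bootstrap: a description of the vertices visited more than $\lambda$ times yields a much shorter one for those visited more than $10\lambda$ times.

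Some of the ingredients have close relatives. Capacity is used to control the entropy of a random set in Sznitman's enlargement of obstacles \cite{S98} and by Asselah and Schapira \cite{AS20}. The power $(d-1)/(d+1)$ in our theorem appears in the bound of Bou-Rabee and Peres \cite{BP26} on the lower tail of the range of once-reinforced random walk, which they prove by summing exit times. The effect of the cookies is treated as a sum over the range also in the work of Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS26} on walks excited towards the origin. Deducing slowdown estimates from regeneration times follows Sznitman \cite{S00}.

\section{Preliminaries}

\begin{defn*}
Let $d\geq2$ and $0<\epsilon\leq\frac{1}{2d}$. The $\epsilon$-\textbf{excited random walk} is the nearest neighbor process $E$ on $\Z^{d}$ with $E(0)=0$ and the following transitions. Call a time $t$ \textbf{fresh} if $E(t)\neq E(s)$ for all $s<t$. At a fresh time the step is $\pm e_{1}$ with probability $\frac{1}{2d}\pm\epsilon$, and each other unit vector with probability $\frac{1}{2d}$. At all other times the step is uniform.
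\end{defn*}

A time $t\geq1$ is a \textbf{regeneration time} if $E(s)_{1}<E(t)_{1}<E(s')_{1}$ whenever $s<t<s'$. Let $D=\inf\{t\geq1:E(t)_{1}\leq0\}$. We need the following results of \cite[\S3]{BR07}. First, $\PP(D=\infty)>0$, and almost surely there are infinitely many regeneration times $\kappa_{1}<\kappa_{2}<\dotsb$. Next, put $\kappa_{0}=0$. The increments $\kappa_{k+1}-\kappa_{k}$, $k\geq0$, are independent, and for $k\geq1$ they have the law of $\kappa_{1}$ conditioned on $D=\infty$. The same holds with $E(\kappa_{k})_{1}$ in place of $\kappa_{k}$. Finally, these increments have finite means, and almost surely
\[
\lim_{n\to\infty}\frac{E(n)_{1}}{n}=v:=\frac{\EE(E(\kappa_{2})_{1}-E(\kappa_{1})_{1})}{\EE(\kappa_{2}-\kappa_{1})}>0.
\]

Let $\beta$ be the principal Dirichlet eigenvalue of the Laplacian in the ball of volume $1$ in $\mathbb{R}^{d-1}$. Define
\[
\Gamma(t):=t^{\frac{d-1}{d+1}}\max\{\log t,1\}^{\frac{2}{d+1}}
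\]
and
\begin{equation}
I:=\min_{\sigma>0}\left\{ \frac{\beta}{2d}\,\sigma^{-\frac{2}{d-1}}+\frac{2\epsilon}{d+1}\,\sigma\right\} =\epsilon\left(\frac{(d+1)\beta}{2d(d-1)\epsilon}\right)^{\frac{d-1}{d+1}}.\label{eq:I}
\end{equation}
For $d=2$ we have $\beta=\pi^{2}$ and $I=(3\pi^{2}\epsilon^{2}/4)^{1/3}$.

\begin{thm*}
Let $d\geq2$ and $0<\epsilon\leq\frac{1}{2d}$. For every $0\leq u<v$,
\begin{equation}
\lim_{n\to\infty}\frac{\log\PP(E(n)_{1}\leq un)}{\Gamma(n)}=-I\left(1-\frac{u}{v}\right)^{\frac{d-1}{d+1}}.\label{eq:main}
\end{equation}
Moreover,
\begin{equation}
\lim_{n\to\infty}\frac{\log\PP(\kappa_{1}>n)}{\Gamma(n)}=-I.\label{eq:regen}
\end{equation}
\end{thm*}

Throughout, $n$ is large, and we write
\[
H:=(n/\log n)^{\frac{1}{d+1}},\qquad\Gamma:=\Gamma(n)=\frac{n}{H^{2}}=H^{d-1}\log n,\qquad a_{n}:=n^{\frac{d}{d+1}}\log^{2}n.
\]
Note that $a_{n}\leq H^{d}\log^{3}n$. Let $\ell(z)$ be the number of times $t<n$ with $E(t)=z$, and let $A=\{z:\ell(z)>0\}$. For a function $f$ on $\Z^{d}$ put
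\[
\Delta f(z):=\frac{1}{2d}\sum_{y\sim z}(f(y)-f(z)),\qquad\partial f(z):=f(z+e_{1})-f(z-e_{1}).
\]
Norms are $\ell^{2}$ or $L^{2}$ norms, and $\|\nabla f\|^{2}$ is the sum of $(f(y)-f(z))^{2}$ over unoriented edges. For finitely supported $f$ we have $\mathcal{E}(f):=-\sum f\Delta f=\frac{1}{2d}\|\nabla f\|^{2}$. A \textbf{dyadic cube} is a set $2^{j}z+\{0,\dotsc,2^{j}-1\}^{d}$ with $j\geq0$ and $z\in\Z^{d}$. For finite $W\subset\Z^{d}$, $N(W)$ is the least number of dyadic cubes whose union is $W$.

Positive constants $C$ and $c$ may change from one appearance to the next. They, the $o(\cdot)$ terms and the meaning of ``large'' may depend on $d$, $\epsilon$ and on parameters such as $\eta$ which are fixed before $n$.

\section{Proof}

\begin{defn*}
For $h:\Z^{d}\to(0,\infty)$, the \textbf{cost detected} by $h$ is the random variable
\[
J(h):=-\sum_{z\in A}\ell(z)\frac{\Delta h(z)}{h(z)}-\epsilon\sum_{z\in A}\frac{\partial h(z)}{h(z)}.
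\]
\end{defn*}

\begin{lem}
\label{lem:mart}For every deterministic $h$ which is bounded away from $0$ and $\infty$, and every $x$,
\[
\PP(J(h)\geq x)\leq\frac{\sup h}{\inf h}\,e^{-x}.
\]
\end{lem}

\begin{proof}
Given the walk up to time $t$, the expectation of $h(E(t+1))$ is $q_{t}h(E(t))$, where
\begin{equation}
q_{t}:=1+\frac{\Delta h}{h}(E(t))+\epsilon\one_{\{t\text{ is fresh}\}}\frac{\partial h}{h}(E(t)).\label{eq:q}
\end{equation}
So $h(E(t))/\prod_{s<t}q_{s}$ is a martingale. Each vertex of $A$ is occupied at exactly one fresh time, hence $J(h)=\sum_{t<n}(1-q_{t})$. Since $e^{1-q}\leq1/q$, we get $\EE[e^{J(h)}h(E(n))]\leq h(0)$. Apply Markov's inequality.
\end{proof}

The next lemma is deterministic. It says that a superharmonic function supported inside the range hardly feels the cookies, because their contributions telescope along rows.

\begin{lem}
\label{lem:telescope}Let $W\subset A$ and $\lambda\geq1$ satisfy $\ell\leq\lambda$ outside $W$. Let $f\geq0$ vanish outside $W$ and satisfy $\Delta f\leq0$ on $W$, and put
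\[
\Phi:=-\sum_{z\in W}\Delta f(z)=\sum_{z\notin W}\Delta f(z).
\]
Let $\mu>0$ and $0\leq b\leq1$. Let $m\geq\mu$ be a function on $\Z^{d}$ with $\Delta m\leq b^{2}m$ and $e^{-b}\leq m(z+e_{1})/m(z)\leq e^{b}$ everywhere. Then $h=f+m$ satisfies
\[
J(h)\geq-\sum_{W}\ell\,\frac{\Delta h}{h}-\epsilon\sum_{A}\partial\log m-4\lambda\left(\frac{\Phi}{\mu}+b^{2}|A|\right).
\]
\end{lem}

\begin{proof}
Outside $W$ we have $h=m$ and $\Delta f\geq0$, so
\begin{equation}
\sum_{A\setminus W}\ell\,\frac{\Delta h}{h}\leq\lambda\left(\frac{\Phi}{\mu}+b^{2}|A|\right).\label{eq:outside}
\end{equation}
For the cookie term we use $\log r\leq r-1\leq\log r+(r-1)^{2}/r$ with $r=h(z\pm e_{1})/h(z)$. This gives
\begin{equation}
\frac{\partial h(z)}{h(z)}\leq\partial\log h(z)+\frac{(h(z+e_{1})-h(z))^{2}}{h(z)h(z+e_{1})}.\label{eq:logs}
\end{equation}
Write $\log h=\log m+g$ with $g=\log(1+f/m)$. Then $0\leq g\leq f/\mu$. As $g$ has finite support, $\partial g$ sums to zero over $\Z^{d}$. Using $W\subset A$,
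\[
\sum_{z\in A}\partial g(z)=-\sum_{z\notin A}\partial g(z)\leq\frac{1}{\mu}\sum_{z\notin W}f(z-e_{1})\leq\frac{2d\Phi}{\mu}.
\]
Since $h\geq f+\mu$ and $h\geq m$, the last term of (\ref{eq:logs}), summed over $A$, is at most
\[
2\sum_{\text{edges }\{y,z\}}\frac{(f(y)-f(z))^{2}}{(f(y)+\mu)(f(z)+\mu)}+2|A|(e^{b}+e^{-b}-2).
\]
The sum over edges equals $2d\sum_{z}\Delta f(z)/(f(z)+\mu)$, which is at most $2d\Phi/\mu$. With $\epsilon\leq\frac{1}{2d}$ we obtain
\[
\epsilon\sum_{A}\frac{\partial h}{h}\leq\epsilon\sum_{A}\partial\log m+\frac{3\Phi}{\mu}+b^{2}|A|.
\]
Together with (\ref{eq:outside}) this proves the lemma.
\end{proof}

\begin{lem}
\label{lem:container}Fix $0<\eta<1$. For large $n$, with probability at least $1-e^{-I\Gamma}$ there is a set $W$ with
\[
\{z:\ell(z)>H^{\eta}\}\subset W\subset A\qquad\text{and}\qquad N(W)\leq\frac{\Gamma}{\log^{2}n}.
\]
\end{lem}

\begin{proof}
For $\emptyset\neq X\subset W\subset[-n,n]^{d}$, let $f_{W,X}(z)$ be the probability that simple random walk from $z$ hits $X$ before it is outside $W$. There are at most $Cn^{d}$ dyadic cubes in $[-n,n]^{d}$, so at most $n^{Cj}$ pairs have $N(W)+|X|=j$. By lemma \ref{lem:mart} and a union bound, there is a constant $C_{1}$ such that with probability at least $1-e^{-I\Gamma}$,
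\begin{equation}
J(1+f_{W,X})\leq I\Gamma+C_{1}(N(W)+|X|)\log n\qquad\text{for all pairs }(W,X).\label{eq:good}
\end{equation}
Assume (\ref{eq:good}) from now on.

For $\lambda\geq1$ let $W_{\lambda}$ be the union of all dyadic cubes which are contained in $A$ and contain a vertex with $\ell>\lambda$. Single vertices are dyadic cubes, so $\{\ell>\lambda\}\subset W_{\lambda}\subset A$. Put $N_{\lambda}=N(W_{\lambda})$, and note that $N_{\lambda}\leq n$. We claim that
\begin{equation}
N_{10\lambda}\leq H^{-\eta/3}(\Gamma+N_{\lambda})\qquad\text{for all }\lambda\geq H^{\eta/2}.\label{eq:boot}
\end{equation}

We may assume $N_{10\lambda}>0$. The set $W_{10\lambda}$ is the union of the maximal cubes in its definition. The dyadic parent of such a cube has side at most $2n$, and contains both a vertex with $\ell>10\lambda$ and a vertex outside $A$. A cube has $2^{d}$ children and there are at most $C\log n$ possible sides. So we can find
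\[
k\geq cN_{10\lambda}/\log n
\]
distinct parents $Q_{1},\dotsc,Q_{k}$ with the same side, and these are disjoint. Pick in each a vertex with $\ell>10\lambda$, and let $X\subset W_{\lambda}$ be the set of picked vertices. The function $f=f_{W_{\lambda},X}$ takes both the value $1$ and the value $0$ in each $Q_{i}$.

Let $\mathcal{E}_{i}$ be the sum of $(f(y)-f(z))^{2}$ over the edges inside $Q_{i}$. By the Poincar\'e inequality, the averages of $f$ over a dyadic cube of side $r$ in $Q_{i}$ and over one of its children differ by at most $Cr^{1-d/2}\mathcal{E}_{i}^{1/2}\leq C\mathcal{E}_{i}^{1/2}$. Descending from $Q_{i}$ to a single vertex, we see that $f$ oscillates by at most $C\mathcal{E}_{i}^{1/2}\log n$ on $Q_{i}$. Hence $\mathcal{E}_{i}\geq c/\log^{2}n$, and $\mathcal{E}(f)\geq ck/\log^{2}n$.

Now apply lemma \ref{lem:telescope} with $W=W_{\lambda}$, $m\equiv\mu=1$ and $b=0$. The function $f$ is harmonic on $W_{\lambda}\setminus X$ and equals its maximum $1$ on $X$, so $\Phi=-\sum_{X}\Delta f=\mathcal{E}(f)$. On $X$ we have $h=2$ and $\ell>10\lambda$. Therefore
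\[
J(1+f)\geq5\lambda\Phi-4\lambda\Phi\geq\frac{c\lambda k}{\log^{2}n}.
\]
Compare this with (\ref{eq:good}). Since $\lambda\geq H^{\eta/2}$, the term $C_{1}k\log n$ is less than half of our lower bound for large $n$. It follows that $k\leq C\lambda^{-1}(\Gamma+N_{\lambda})\log^{3}n$, which gives (\ref{eq:boot}).

Start from $\lambda=H^{\eta/2}$ and use (\ref{eq:boot}) $j=\lceil3(d+2)/\eta\rceil$ times. For large $n$ we get
\[
N_{10^{j}\lambda}\leq2H^{-\eta/3}\Gamma+H^{-d-2}n\leq\Gamma/\log^{2}n
\]
and $10^{j}\lambda\leq H^{\eta}$. So $W=W_{10^{j}\lambda}$ is as required.
\end{proof}

We next relate the two costs. Fix an integer $w\geq1$. A \textbf{slab} is a set $\{x,\dotsc,x+w-1\}\times\Z^{d-1}$ with $x\in w\Z$, and its \textbf{rows} are the sets $\{x,\dotsc,x+w-1\}\times\{y\}$. A row is \textbf{full} if it is contained in $W$. For finite nonempty $W$ let $\gamma_{1}(W)$ be the minimum of $\mathcal{E}(\varphi)/\|\varphi\|^{2}$ over nonzero $\varphi$ vanishing outside $W$. This is the principal Dirichlet eigenvalue of $-\Delta$ in $W$.

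\begin{lem}
\label{lem:FK}Let $0<\eta<1$ and $s>0$. If each slab has at most $s$ full rows, then
\[
\gamma_{1}(W)^{-1/2}\leq(2d/\beta)^{1/2}\big((1+\eta)s\big)^{\frac{1}{d-1}}+Cw,
\]
where $C$ depends only on $d$ and $\eta$.
\end{lem}

\begin{proof}
Let $\varphi$ vanish outside $W$. Fix $x\in\Z$ and define $F(y)=\varphi(x,y)$ for $y\in\Z^{d-1}$. Let $S$ be the set of $y$ for which the row containing $(x,y)$ is full, so that $|S|\leq s$. Extend $F$ to a function $\bar{F}$ on $\mathbb{R}^{d-1}$ which is constant on the unit cubes centered at lattice points, and let $\bar{S}$ be the union of the cubes centered in $S$. Let $G$ be the convolution of $\bar{F}$ with the indicator of $[-\frac{1}{2},\frac{1}{2}]^{d-1}$. Each partial derivative of $G$ is an average of the corresponding differences of $\bar{F}$, and $G$ is an average of translates of $\bar{F}$. Hence
\begin{equation}
\|\nabla G\|\leq\|\nabla F\|,\qquad\|G-\bar{F}\|\leq C\|\nabla F\|.\label{eq:interp}
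\end{equation}

Let $t\geq0$ be the smallest number for which $\{|G|>t\}$ has volume at most $(1+\eta)s$. The classical Faber--Krahn inequality says that a function $g\in H^{1}(\mathbb{R}^{d-1})$ which vanishes outside a set of volume $V$ satisfies $\|g\|\leq\beta^{-1/2}V^{1/(d-1)}\|\nabla g\|$. Thus
\[
\|(|G|-t)_{+}\|\leq K\|\nabla F\|,\qquad K:=\beta^{-1/2}\big((1+\eta)s\big)^{\frac{1}{d-1}}.
\]
If $t>0$, then $\{|G|\geq t\}\setminus\bar{S}$ has volume at least $\eta s$. So in all cases $\eta st^{2}\leq\|G\one_{\bar{S}^{c}}\|^{2}$, and
\[
\|\min\{|G|,t\}\|^{2}\leq st^{2}+\|G\one_{\bar{S}^{c}}\|^{2}\leq(1+1/\eta)\|G\one_{\bar{S}^{c}}\|^{2}.
\]
Adding the two parts of $|G|$ and using (\ref{eq:interp}),
\[
\|F\|\leq(K+C)\|\nabla F\|+C\|F\one_{S^{c}}\|.
\]
Take the $\ell^{2}$ norm of this inequality in $x$. The last term becomes $C$ times the norm of $\varphi$ on the rows which are not full. On each such row $\varphi$ has a zero, so this norm is at most $w\|\nabla\varphi\|$. We conclude that $\|\varphi\|\leq(K+Cw)\|\nabla\varphi\|$, and $\|\nabla\varphi\|^{2}=2d\,\mathcal{E}(\varphi)$.
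\end{proof}

\begin{lem}
\label{lem:range}$\PP(|A|\leq a_{n})\leq e^{-(I-o(1))\Gamma}$.
\end{lem}

\begin{proof}
Fix $0<\eta<\frac{1}{10}$ and put
\[
\lambda=H^{\eta},\qquad w=\lceil H^{1-\eta}\rceil,\qquad\mu=H^{1+2\eta},\qquad\Lambda=H^{2-3\eta},\qquad b=\frac{\log(\Lambda/\mu)}{w}.
\]
Let $\mathcal{W}$ be the family of nonempty sets $W\subset[-n,n]^{d}$ with $|W|\leq a_{n}$ and $N(W)\leq\Gamma/\log^{2}n$. Then $|\mathcal{W}|\leq e^{C\Gamma/\log n}$. We first attach to each $W\in\mathcal{W}$ a deterministic function $h_{W}=f+m$. All estimates below are uniform in $W$.

Let $\sigma H^{d-1}$ be the largest number of full rows in a slab. Choose a slab attaining it, and let $x$ be its smallest first coordinate. Define
\[
m(z):=\mu+\Lambda\min\{1,e^{-b(z_{1}-x)}\}.
\]
For large $n$ we have $b\leq1$ and $m\leq2\Lambda$, and $m$ satisfies the assumptions of lemma \ref{lem:telescope}.

To define $f$, put
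\[
\rho:=(1+2\eta)(\sigma+\eta),\qquad\gamma:=(1-\eta)\frac{\beta}{2d}\,\rho^{-\frac{2}{d-1}}H^{-2},
\]
so that $n^{-C}\leq\gamma\leq CH^{-2}$. Apply lemma \ref{lem:FK} with $s=(\sigma+\eta)H^{d-1}$. Since $w=o(H)$ and $s\geq\eta H^{d-1}$, it gives $\gamma\leq(1-\eta)\gamma_{1}(W)$ for large $n$. Hence there is a unique $f$ which vanishes outside $W$ and solves
\[
-\Delta f=\gamma f+1\quad\text{on }W.
\]
It is nonnegative, because $f=\sum_{k\geq0}\gamma^{k}\mathcal{G}^{k+1}\one_{W}$, where $\mathcal{G}$ is the Green operator of $W$. Further, $\gamma\|f\|\leq\gamma|W|^{1/2}/(\gamma_{1}(W)-\gamma)\leq|W|^{1/2}/\eta$. By Cauchy--Schwarz,
\begin{equation}
\Phi=\sum_{W}(\gamma f+1)\leq(1+1/\eta)|W|\leq CH^{d}\log^{3}n.\label{eq:flux}
\end{equation}
In particular $f\leq\Phi/\gamma\leq n^{C}$, so $1\leq h_{W}\leq n^{C}$. Finally, $(\gamma+b^{2})m\leq CH^{-\eta}\log^{2}n\leq1$, and therefore
\begin{equation}
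-\Delta h_{W}\geq\gamma f+1-b^{2}m\geq\gamma h_{W}\quad\text{on }W.\label{eq:super}
\end{equation}

Now suppose that $|A|\leq a_{n}$ and that the set $W$ of lemma \ref{lem:container} exists. The walk spends at most $\lambda a_{n}=o(n)$ steps outside $W$, so $W$ is nonempty and $W\in\mathcal{W}$. We estimate the three terms in lemma \ref{lem:telescope} for $h=h_{W}$. By (\ref{eq:super}), the first is at least
\[
\gamma(n-\lambda a_{n})\geq(1-\eta)\frac{\beta}{2d}\,\rho^{-\frac{2}{d-1}}\,\Gamma-o(\Gamma).
\]
For the second, note that $-\partial\log m\geq0$ everywhere, so we may keep only the full rows of the chosen slab, which lie in $A$. Regard $m$ as a function of the first coordinate. The sum of $-\partial\log m$ over one of these rows is
\[
\log\frac{m(x-1)\,m(x)}{m(x+w-1)\,m(x+w)}\geq2\log\frac{\Lambda}{4\mu}\geq(1-6\eta)\frac{2\log n}{d+1}
\]
for large $n$, where we used $m(x+w-1)=\mu(1+e^{b})\leq4\mu$. Hence
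\[
-\epsilon\sum_{A}\partial\log m\geq(1-6\eta)\frac{2\epsilon}{d+1}\,\sigma\,\Gamma\geq\left((1-8\eta)\frac{2\epsilon}{d+1}\,\rho-\eta\right)\Gamma.
\]
The third term is controlled by (\ref{eq:flux}):
\[
4\lambda\left(\frac{\Phi}{\mu}+b^{2}|A|\right)\leq C\left(H^{d-1-\eta}+H^{d-2+3\eta}\right)\log^{5}n=o(\Gamma).
\]
By the definition (\ref{eq:I}) of $I$, these three bounds give $J(h_{W})\geq((1-8\eta)I-2\eta)\Gamma$ for large $n$.

Lemmas \ref{lem:mart} and \ref{lem:container} and a union bound over $\mathcal{W}$ now yield
\[
\PP(|A|\leq a_{n})\leq e^{-I\Gamma}+e^{C\Gamma/\log n}\,n^{C}\,e^{-((1-8\eta)I-2\eta)\Gamma}.
\]
Since $\eta$ may be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{lem}
\label{lem:kappa}$\PP(\kappa_{1}>n)\leq e^{-(I-o(1))\Gamma}$.
\end{lem}

\begin{proof}
Let $R(t)$ be the number of fresh times before $t$, so that $R(n)=|A|$. The process $Z(t)=E(t)_{1}-2\epsilon R(t)$ is a martingale with increments bounded by $2$. By Azuma's inequality,
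\begin{equation}
\PP\Big(\min_{t\leq T}Z(t)\leq-x\Big)\leq e^{-x^{2}/8T}\qquad(x>0).\label{eq:azuma}
\end{equation}
If $|A|>a_{n}$ and $E(n)_{1}\leq\epsilon a_{n}$, then $Z(n)\leq-\epsilon a_{n}$. Since $a_{n}^{2}/(n\Gamma)\to\infty$, lemma \ref{lem:range} gives
\begin{equation}
\PP(E(n)_{1}\leq\epsilon a_{n})\leq e^{-(I-o(1))\Gamma}.\label{eq:slow}
\end{equation}

Put $\alpha=(d-1)/d$ and $M=\sup_{t\leq D}E(t)_{1}$. Let $r\geq1$ and $T=\lceil r^{(d+1)/d}\rceil$. If $D<\infty$ and $M\geq r$, then $R(D)\geq r$, and so $Z(D)\leq-2\epsilon r$. Use (\ref{eq:azuma}) when $D\leq T$ and (\ref{eq:slow}) when $D>T$. This gives
\[
\PP(D<\infty,\,M\geq r)\leq e^{-cr^{2}/T}+\sum_{t>T}\PP(E(t)_{1}\leq0)\leq Ce^{-cr^{\alpha}}.
\]
As $\PP(D<\infty)<1$, dominated convergence provides a constant $c_{1}>0$ with
\[
p:=\EE\big[e^{c_{1}(M+1)^{\alpha}};\,D<\infty\big]<1.
\]

We now search for a regeneration time in the standard way \cite{SZ99,BR07}. Let $S_{0}$ be the first time with $E(t)_{1}=1$. Given $S_{i}$, let $D_{i}$ be the first later time with $E(t)_{1}\leq E(S_{i})_{1}$. If $D_{i}<\infty$, let $M_{i}=\max_{t\leq D_{i}}E(t)_{1}-E(S_{i})_{1}$, and let $S_{i+1}$ be the first time with $E(t)_{1}=E(S_{i})_{1}+M_{i}+1$. From time $S_{i}$ until just before $D_{i}$ the walk meets no vertex visited before $S_{i}$. So, after translation, this piece is a copy of the walk up to time $D$, independent of the past. If $K$ is the first $i$ with $D_{i}=\infty$, then $S_{K}$ is a regeneration time, and hence
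\[
E(\kappa_{1})_{1}\leq1+\sum_{i<K}(M_{i}+1).
\]
Since $x\mapsto x^{\alpha}$ is subadditive, $\EE\exp(c_{1}E(\kappa_{1})_{1}^{\alpha})\leq e^{c_{1}}\sum_{k\geq0}p^{k}<\infty$.

Finally, $\kappa_{1}>n$ implies $E(n)_{1}<E(\kappa_{1})_{1}$, so
\[
\PP(\kappa_{1}>n)\leq\PP(E(n)_{1}\leq\epsilon a_{n})+Ce^{-ca_{n}^{\alpha}}.
\]
We have $a_{n}^{\alpha}\geq n^{(d-1)/(d+1)}\log n$, so $a_{n}^{\alpha}/\Gamma\to\infty$. The lemma now follows from (\ref{eq:slow}).
\end{proof}

It remains to build the trap.

\begin{lem}
\label{lem:trap}Let $L=\lceil H\sqrt{\log n}\rceil$. With probability at least $e^{-(I+o(1))\Gamma}$ we have $-L<E(t)_{1}\leq0$ for all $t\leq n$.
\end{lem}

\begin{proof}
Let $\sigma$ be the minimizer in (\ref{eq:I}). Let $B\subset\Z^{d-1}$ be the set of lattice points in a ball of volume $\sigma H^{d-1}$, so that $|B|=(1+o(1))\sigma H^{d-1}$. Let $\psi\geq0$ be a principal Dirichlet eigenfunction of $B$. That is, $\psi$ vanishes outside $B$, and $\sum_{y'\sim y}(\psi(y)-\psi(y'))=\beta_{B}\psi(y)$ on $B$ with $\beta_{B}$ minimal. Inserting rescaled smooth functions, compactly supported in the ball, into the Rayleigh quotient shows that
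\[
\beta_{B}\leq(1+o(1))\beta\sigma^{-\frac{2}{d-1}}H^{-2}.
\]
Translate $B$ and normalize so that $\psi(0)=\max\psi=1$.

For $z=(z_{1},y)$ write $j=1-z_{1}$. Let $h(z)=\sin(\pi j/L)\psi(y)$ if $1\leq j<L$, and $h(z)=0$ otherwise. On $U:=\{h>0\}$ we have $\Delta h=-\gamma h$, where $\gamma=(\beta_{B}+2-2\cos(\pi/L))/2d$. On $U$ we also have
\[
\frac{\partial h}{h}=-2\sin\frac{\pi}{L}\cot\frac{\pi j}{L}\geq-\frac{2}{j}.
\]
Put $\zeta=2\epsilon/(1-\gamma)$, which is at most $\frac{2}{3}$ for large $n$. While the walk is in $U$, the factor $q_{t}$ of (\ref{eq:q}) equals $1-\gamma$ if $t$ is not fresh, and is at least $(1-\gamma)(1-\zeta/j)$ if $t$ is fresh. Each vertex is fresh only once. So on the event that the walk stays in $U$ up to time $n$,
\[
\prod_{t<n}q_{t}\geq(1-\gamma)^{n}\prod_{j=1}^{L}\left(1-\frac{\zeta}{j}\right)^{|B|}\geq\exp\Big(-(1+o(1))\big(\gamma n+2\epsilon|B|\log L\big)\Big).
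\]
The right side is at least $e^{-(I+o(1))\Gamma}$, because $L^{-2}=o(H^{-2})$ and $\log L=(1+o(1))\log n/(d+1)$.

Stop the martingale $h(E(t))/\prod_{s<t}q_{s}$ when the walk leaves $U$, where its value is $0$. Since $h\leq1$, we get
\[
\frac{1}{L}\leq h(0)\leq e^{(I+o(1))\Gamma}\,\PP(E(t)\in U\text{ for all }t\leq n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
On the event of lemma \ref{lem:trap} we have $\kappa_{1}>n$ and $E(n)_{1}\leq0$. With lemma \ref{lem:kappa} this proves (\ref{eq:regen}). It also proves the lower bound in (\ref{eq:main}) for $u=0$.

For the lower bound with $u>0$, fix $0<\delta<u/v$ and then $v'>v$ with $v'(u/v-\delta)<u$. Since $\PP(D=\infty)>0$ and $E(s)_{1}/s\to v$, there is a constant $K$ for which the event
\[
\{0<E(s)_{1}\leq v's+K\text{ for all }s\geq1\}
\]
has probability $p_{0}>0$. Let $t=\lceil(1-u/v+\delta)n\rceil$. We ask the walk to do three things in turn.
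\begin{enumerate}
\item It realizes the event of lemma \ref{lem:trap} with $t$ in place of $n$.
\item It steps to the right until its first coordinate is $1$. This takes at most $L$ steps, so it has conditional probability at least $(2d)^{-L}=e^{-o(\Gamma)}$.
\item Seen from the vertex just reached, it realizes the event displayed above. This has conditional probability $p_{0}$, because such a path meets no vertex visited earlier.
\end{enumerate}
If all three happen, then $E(n)_{1}\leq1+K+v'(n-t)\leq un$ for large $n$. Hence
\[
\PP(E(n)_{1}\leq un)\geq e^{-(I+o(1))\Gamma(t)}.
\]
Now $\Gamma(t)/\Gamma(n)\to(1-u/v+\delta)^{(d-1)/(d+1)}$, and we let $\delta\to0$.

For the upper bound, fix $\delta>0$ with $u/v+2\delta<1$, and fix $0<I'<I$. Put
\[
k=\left\lceil \frac{(u/v+\delta)n}{\EE(\kappa_{2}-\kappa_{1})}\right\rceil ,\qquad x=(1-u/v-2\delta)n.
\]
The variable $E(\kappa_{k})_{1}$ dominates a sum of $k-1$ nonnegative i.i.d.\ variables whose total mean is $(u+\delta v+o(1))n$. So $\PP(E(\kappa_{k})_{1}\leq un)\leq Ce^{-cn}$. If $\kappa_{k}\leq n$, then $E(n)_{1}\geq E(\kappa_{k})_{1}$. Therefore
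\[
\PP(E(n)_{1}\leq un)\leq Ce^{-cn}+\PP(\kappa_{k}>n).
\]

We bound the last probability by the classical truncation argument for sums with stretched exponential tails (see \cite{N69}). Let $\xi_{i}=\kappa_{i}-\kappa_{i-1}$. By lemma \ref{lem:kappa} and $\PP(D=\infty)>0$, we have $\EE[\xi_{i}^{2}e^{I'\Gamma(\xi_{i})}]\leq C$ for all $i$. In particular,
\[
\PP\Big(\max_{i\leq k}\xi_{i}>x\Big)\leq Cke^{-I'\Gamma(x)}.
\]
Put $\xi_{i}'=\xi_{i}\one_{\{\xi_{i}\leq x\}}$ and $\theta=I'\Gamma(x)/x$. The function $\Gamma(t)/t$ is decreasing, so $\theta\xi_{i}'\leq I'\Gamma(\xi_{i})$. From $e^{y}\leq1+y+y^{2}e^{y}$ for $y\geq0$ we get $\EE e^{\theta\xi_{i}'}\leq\exp(\theta\EE\xi_{i}+C\theta^{2})$. We have $n-\EE\kappa_{k}=x+(\delta+o(1))n$ and $\theta\to0$. So for large $n$,
\[
\PP\Big(\sum_{i\leq k}\xi_{i}'>n\Big)\leq\exp\big(-\theta(n-\EE\kappa_{k})+Ck\theta^{2}\big)\leq e^{-\theta x}=e^{-I'\Gamma(x)}.
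\]
Altogether,
\[
\limsup_{n\to\infty}\frac{\log\PP(E(n)_{1}\leq un)}{\Gamma(n)}\leq-I'\left(1-\frac{u}{v}-2\delta\right)^{\frac{d-1}{d+1}}.
\]
Letting $I'\to I$ and $\delta\to0$ completes the proof.
\end{proof}

\end{document}
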